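\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sets}[2]{\{ \, #1\, ;\, #2\, \} }
\newcommand{\cdo}{\, \cdot \, }
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp continuity ranges in a Bargmann setting]
{Sharp continuity ranges for analytic kernel operators in a Bargmann setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
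\keywords{Analytic kernels, Wick operators, mixed norms, non-moderate weights,
modulation spaces, metaplectic quantizations}
\subjclass[2020]{32W25, 35S05, 42B35, 46E30, 47G10}

\begin{document}

\begin{abstract}
We find all exponents in $(0,\infty ]$ for which a weighted $L^{p,q}$ condition
on a semi-conjugate analytic kernel gives continuity between weighted mixed-norm
spaces of entire functions. The inner norm of the kernel may be taken along any
real subspace. There are two sharp ranges: one for moderate weights, and a smaller
one for arbitrary weights. This sharpens and extends a theorem of Teofanov and
Toft. As a consequence we obtain the exact range of continuity on modulation
spaces for every metaplectic quantization with symbols in $M^{p,q}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{sec0}

In this paper we decide when a mixed Lebesgue estimate on the kernel $K$ forces
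continuity of the operator
\begin{equation}\label{Eq:TK}
(T_KF)(z)=\int _{\cc {d_1}}K(z,w)F(w)\, d\mu (w),\qquad z\in \cc {d_2},
\end{equation}
between weighted spaces of entire functions. Here $d\mu$ is the normalized
Gaussian measure, and $K$ is entire in $(z,\overline w)$. For
$K(z,w)=a(z,w)e^{(z,w)}$, \eqref{Eq:TK} is Berezin's analytic pseudo-differential
operator, or Wick operator, $\op _{\mathfrak V}(a)$ (see \cite{Be}).

Let $A^{\bp}_{E,(\omega )}$ be the space of entire $F$ such that
$Fe^{-|\cdo |^2/2}\omega$ lies in the mixed Lebesgue space with exponents $\bp$
in the ordered real basis $E$. (See Section \ref{sec1} for notation.) Given
weights $\omega _1$ and $\omega _2$, put
\begin{equation}\label{Eq:Komega}
K_\omega (z,w)=|K(z,w)|e^{-\frac 12(|z|^2+|w|^2)}\frac {\omega _2(z)}{\omega _1(w)}.
\end{equation}
We measure $K_\omega$ in $L^p$ along a real subspace $\Gamma$ of
$\cc {d_2}\times \cc {d_1}$, and then in $L^q$ across $\Gamma$. The estimate in
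question is
\begin{equation}\label{Eq:Main}
\nm {T_KF}{A^{\bp _2}_{E_2,(\omega _2)}}\lesssim
\nm {K_\omega}{L^{p,q}_\Gamma}\nm F{A^{\bp _1}_{E_1,(\omega _1)}}.
\end{equation}

The main continuity theorem of Teofanov and Toft \cite{TT} asserts
\eqref{Eq:Main}, for arbitrary weights, when $E_1=E_2$, $\Gamma$ is the graph of
an invertible map, all exponents lie in $[1,\infty ]$, and
\begin{equation}\label{Eq:TT}
\frac 1{\bp _1}-\frac 1{\bp _2}=1-\frac 1p-\frac 1q,\qquad q\le \bp _2\le p.
\end{equation}
(For general graphs a compatibility condition with the basis has to be added, see
Remark \ref{Rem:Counter}.) A second theorem in \cite{TT} concerns a product
subspace $\Gamma$. The continuations \cite{TTW,To21} deal with other kinds of
kernel and symbol classes.

More is known for real pseudo-differential operators and moderate weights. Usual
quantizations with symbols in $M^{p,q}$ correspond to the diagonal $\Gamma$.
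Sufficient conditions, also for exponents below $1$, are given by Toft
\cite{To17}. Sharp exponents for Wigner distributions were found by Cordero and
Nicola \cite{CN} and Cordero \cite{Co}. The closest results we know are those of
Guo, Chen, Fan and Zhao \cite{GCFZ}. They characterize the continuity of
$\tau$-Wigner distributions, and of the dual operators, for symbols in modulation
and Wiener amalgam spaces with polynomially moderate weights. In our terms,
$\Gamma$ is then the graph of a diagonal matrix or a product of coordinate
subspaces. F{\"u}hr and Shafkulovska \cite{FS} determined the metaplectic operators
which are continuous on $M^{p,q}$. We are not aware of a characterization for
general $\Gamma$, or of any sharp range for arbitrary weights.

\medskip

In Section \ref{sec3} we solve both problems, for all dimensions, subspaces,
pairs of bases and exponents in $(0,\infty ]$. For $w\neq 0$, let $1/\sigma (w)$
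be the entry of $\bp _1$ which belongs to the last non-zero $E_1$-coordinate of
$w$. Define $\rho (z)$ in the same way from $\bp _2$ and $E_2$, and put
$\sigma (0)=0$ and $\rho (0)=1$. Our conditions are
\begin{alignat}{2}
\rho (z)&\le \sigma (w)+\frac 1p &\quad &\text{when}\quad
0\neq (z,w)\in \Gamma ,\tag{C1}\label{C1}
\\
\rho (z)&\le \sigma (w)+\frac 1q &\quad &\text{when}\quad
(z,w)\notin \Gamma ,\tag{C2}\label{C2}
\\
1+\rho (z)&\le \sigma (w)+\frac 1p+\frac 1q &\quad &\text{when}\quad
(z,w)\in \Gamma ,\ (z,0)\notin \Gamma .\tag{C3}\label{C3}
\end{alignat}
These are finitely many linear inequalities in the reciprocal exponents. Theorem
\ref{Thm:Main1} shows that for any pair of moderate weights they are equivalent to
\eqref{Eq:Main}. They remain sufficient when $\omega _1$ is arbitrary and
$\omega _2$ satisfies a weak convexity condition. Theorem \ref{Thm:Main2} shows
that \eqref{Eq:Main} holds for \emph{all} weights exactly when one more condition,
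of local nature, is added.

For example, let $\Gamma$ be the diagonal and $E_1=E_2$. Then \eqref{Eq:Main}
holds for all weights, if and only if
$$
\frac 1{\bp _1}-\frac 1{\bp _2}\ge \max \Big (0,1-\frac 1q\Big )-\frac 1p,
\qquad q\le \bp _2\le p.
$$
The passage from \eqref{Eq:TT} to this range cannot be made through the usual
inclusions between the spaces $A^{\bp}_{E,(\omega )}$, since these fail for general
weights. Instead we use that in the product $K_\omega \cdot Fe^{-|\cdo |^2/2}\omega _1$
the weight $\omega _1$ cancels. The product therefore obeys a sub-mean value
inequality, even when its factors do not. The geometry of $\Gamma$ is handled by
comparing mixed norms in a coordinate free way, which is done in Section
\ref{sec2}.

In Section \ref{sec4} we specialize to graphs and Wick operators. We also deduce
the exact continuity range for all metaplectic quantizations in the sense of
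Cordero and Rodino \cite{CR}, without any shift-invertibility assumption. Our
necessity statements concern the kernel weight $\omega _2/\omega _1$. Larger kernel
weights are covered by the sufficiency, but they may allow further exponents, as
for the power weights in \cite{GCFZ}.

\section{Preliminaries}\label{sec1}

Here we fix notation for weights, mixed Lebesgue spaces and spaces of entire
functions. Throughout, $X$ is a finite-dimensional real Euclidean space. We write
$A\lesssim B$ when $A\le cB$ with $c$ independent of the functions and variables
involved, and $A\asymp B$ when $A\lesssim B\lesssim A$. Inequalities between
vectors of exponents are taken entrywise. For $p\in (0,\infty ]$ we define $p'$ by
$1/p'=\max (0,1-1/p)$.

\subsection{Weight functions}

A \emph{weight} on $X$ is a positive measurable function $\omega$ with $\omega$ and
$1/\omega$ locally bounded. It is \emph{moderate} if
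$\omega (x+y)\lesssim \omega (x)e^{c|y|}$ for some $c$, and \emph{polynomially
moderate} if $e^{c|y|}$ can be replaced by $(1+|y|)^c$. We call $\omega$
\emph{almost log-convex} if
$$
\omega (x)^2\lesssim \omega (x+y)\omega (x-y),\qquad x\in X,\ |y|\le 1.
$$
This class is closed under products. It contains all moderate weights, the
Gaussians $e^{c|x|^2}$ with $c\in \mathbf R$, and $e^\psi$ for every convex $\psi$.
Related two-sided conditions appear in \cite{To12}.

\subsection{Mixed Lebesgue spaces}

Let $E=\{ e_1,\dots ,e_n\}$ be an ordered basis of $X$ and $\bp \in (0,\infty ]^n$.
We get $\nm f{L^\bp _E}$ from $f(x_1e_1+\cdots +x_ne_n)$ by taking the $L^{p_1}$
quasi-norm in $x_1$, then the $L^{p_2}$ quasi-norm in $x_2$, and so on (cf.
\cite{BP}). Let $E^k$ be the span of $e_1,\dots ,e_k$. The \emph{index}
$\ind _Ex$ is the smallest $k$ with $x\in E^k$.

\begin{defn}
A \emph{profile} on $X$ is a function $\sigma :X\setminus 0\to [0,\infty )$ for
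which there is a chain of subspaces $0=X^0\subseteq \cdots \subseteq X^m=X$ such
that $\sigma$ equals a constant $\sigma _j$ on each $X^j\setminus X^{j-1}$. The
quasi-norm $\nm f\sigma$ is obtained by taking, for $j=1,\dots ,m$ in turn, the
$L^{1/\sigma _j}$ quasi-norm along a complement of $X^{j-1}$ in $X^j$.
\end{defn}

Up to a constant factor, $\nm \cdo \sigma$ depends only on $\sigma$. In fact, the
first $j$ steps produce a function on $X/X^j$, so the choice of complements is
immaterial. By Fubini's theorem, consecutive steps with the same value may be
merged. After this the chain is determined by $\sigma$: the last value is the one
taken almost everywhere, $X^{m-1}$ is spanned by the points with another value,
and so on.

The profile of $L^\bp _E$ is $x\mapsto 1/p_{\ind _Ex}$. For a subspace $U$, let
$(a|b)_U$ be the profile which equals $a$ on $U\setminus 0$ and $b$ outside $U$. The
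space $L^{p,q}_U$ is the one with profile $(\frac 1p|\frac 1q)_U$.

All these quasi-norms are translation invariant. If $\sigma$ and $\tau$ have a
common chain, then H{\"o}lder's inequality gives
$\nm {fg}{\sigma +\tau}\lesssim \nm f\sigma \nm g\tau$. Minkowski's inequality is
used in the form
\begin{equation}\label{Eq:Mink}
\big \Vert \nm f{L^s_x}\big \Vert _{L^t_y}\le
\big \Vert \nm f{L^t_y}\big \Vert _{L^s_x},\qquad 0<s\le t\le \infty ,
\end{equation}
also for sums. If $0<r\le 1$ and $\sigma \le 1/r$, then
$\nm f\sigma ^r=\nm {\, |f|^r}{r\sigma}$, and $\nm \cdo {r\sigma}$ is a norm. Hence
\begin{equation}\label{Eq:Triangle}
\Big \Vert \sum f_j\Big \Vert _\sigma ^r\le \sum \nm {f_j}\sigma ^r,\qquad
\Big \Vert \Big (\int |f(\cdo +y)|^r\, d\nu (y)\Big )^{\frac 1r}\Big \Vert _\sigma
\le \nu (X)^{\frac 1r}\nm f\sigma
\end{equation}
for every finite positive measure $\nu$.

We need two facts from linear algebra. For a subspace $U$, put
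$$
J_E(U)=\sets {\ind _Ex}{x\in U\setminus 0}.
$$
If each $e_k$ with $k\in J_E(U)$ is replaced by a vector in $U$ of index $k$, then
the spaces $E^k$ are unchanged and the new vectors form a basis of $U$. We then say
that $E$ has been \emph{adapted} to $U$. More generally, for any two chains of
subspaces there is a basis such that every member of either chain is spanned by a
part of it. This is the Bruhat decomposition.

\subsection{Spaces of analytic functions}

We regard $\cc d$ as a real space, and put $(z,w)=\sum z_j\overline w_j$ and
$d\mu (w)=\pi ^{-d}e^{-|w|^2}\, dw$. The space $A^\bp _{E,(\omega )}(\cc d)$ consists
of the entire $F$ for which
$$
\nm F{A^\bp _{E,(\omega )}}=\nm {Fe^{-|\cdo |^2/2}\omega}{L^\bp _E}
$$
is finite. This agrees with \cite{TT} after the substitution
$z\mapsto \sqrt 2\, \overline z$ in weights and bases. By a \emph{kernel} we mean a
function $K$ such that $K(z,\overline w)$ is entire on $\cc {d_2}\times \cc {d_1}$.
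The next lemma is a version of the standard sub-mean value estimate in Fock spaces.

\begin{lemma}\label{Lemma:Submean}
Let $\omega$ be almost log-convex on $\cc d$ and $t>0$. If $H$ is entire and
$g=|H|\omega$, then $g(z)^t\lesssim \int _{|v|\le 1}g(z+v)^t\, dv$.
\end{lemma}

\begin{proof}
The function $v\mapsto |H(z+v)H(z-v)|^{t/2}$ is plurisubharmonic. Hence
$$
g(z)^t\lesssim \int _{|v|\le 1}\big (g(z+v)g(z-v)\big )^{t/2}\, dv,
$$
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Embeddings and factorizations in mixed Lebesgue spaces}\label{sec2}

In this section we show that, after a local averaging, two mixed norms are compared
by comparing their profiles pointwise. We then deduce a factorization, and estimate
some test functions. We fix $r\in (0,1]$, assume that all profiles are at most
$1/r$, and put
$$
\M _Rf(x)=\Big (\int _{|y|\le R}|f(x+y)|^r\, dy\Big )^{1/r},\qquad \M =\M _1.
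$$
Reordering of mixed norms by means of \eqref{Eq:Mink} goes back to Fournier
\cite{Fo}, and inclusions between permuted mixed norms are studied by Grey and
Sinnamon \cite{GS}. The following is a coordinate free result of that type.

\begin{lemma}\label{Lemma:Embed}
If $\tau \le \sigma$ are profiles on $X$ and $R>0$, then
$\nm {\M _Rf}\tau \lesssim \nm f\sigma$.
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots ,b_n$ which is compatible with chains of both profiles.
There are two total orders $\le _\sigma$ and $\le _\tau$ of the indices such that
$\nm \cdo \sigma$ is the mixed norm with reciprocal exponents
$\sigma _i=\sigma (b_i)$, taken in the order $\le _\sigma$, and likewise for $\tau$.
We scale the basis so that its half-open parallelepiped $Q$ has diameter at most
$1$. For $\lambda$ in the lattice generated by the basis, let $c(\lambda )$ be the
supremum of $\M _Rf$ over $\lambda +Q$. Then
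$$
\M _Rf\le c(\lambda )\le \M _{R+1}f\quad \text{on}\quad \lambda +Q.
$$
By \eqref{Eq:Triangle} it suffices to prove
$\nm c{\tau ,\le _\tau}\le \nm c{\sigma ,\le _\sigma}$ for the corresponding mixed
sequence norms.

Write $i\preceq j$ when $i\le _\sigma j$ and $j\le _\tau i$. This is a partial order.
If $i\preceq j$, then
$$
\tau _i=\tau (b_i+b_j)\le \sigma (b_i+b_j)=\sigma _j.
$$
Hence the numbers $\theta _i=\min _{j\succeq i}\sigma _j$ satisfy
$\tau _i\le \theta _i\le \sigma _i$, and $\theta _i\le \theta _j$ when $i\preceq j$.
We claim that
$$
\nm c{\tau ,\le _\tau}\le \nm c{\theta ,\le _\tau}\le
\nm c{\theta ,\le _\sigma}\le \nm c{\sigma ,\le _\sigma}.
$$
The first and last steps are the inclusions between $\ell ^p$ spaces. For the middle
step, pass from $\le _\sigma$ to $\le _\tau$ by transpositions of neighbours,
exchanging only pairs on which the two orders disagree. Each transposition moves a
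summation $i$ outside a summation $j$ with $i\preceq j$. Since
$\theta _i\le \theta _j$, this does not increase the quasi-norm, by \eqref{Eq:Mink}.
\end{proof}

Next we combine this with the classical factorization of mixed Lebesgue spaces as
products in the sense of Calder{\'o}n \cite{Ca}.

\begin{lemma}\label{Lemma:Factor}
Let $\tau '$ and $\tau ''$ be profiles with a common chain, and let $\sigma$ be a
profile with $\tau '+\tau ''\le \sigma$. If $\nm f\sigma <\infty$, then there are
$g_1,g_2\ge 0$ such that
$$
\M f\lesssim \M g_1\cdot \M g_2\quad \text{and}\quad
\nm {g_1}{\tau '}\nm {g_2}{\tau ''}\lesssim \nm f\sigma .
$$
\end{lemma}

\begin{proof}
Let $g=\M _2f$, and use coordinates $x_1,\dots ,x_n$ which follow the common chain.
Let $g^{(k)}$ be the result of the first $k$ integrations in
$\nm g{\tau '+\tau ''}$. Then $g^{(0)}=g$, and $g^{(n)}\lesssim \nm f\sigma$ by Lemma
\ref{Lemma:Embed}. Put $u_k=g^{(k-1)}/g^{(k)}$ where $0<g^{(k)}<\infty$, and $u_k=0$
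elsewhere. Then $u_k$ depends only on $x_k,\dots ,x_n$, its
$L^{1/(\tau _k'+\tau _k'')}$ quasi-norm in $x_k$ is at most $1$, and
$g=g^{(n)}\prod u_k$ almost everywhere. Choose $t_k\in [0,1]$ with
$\tau _k'=t_k(\tau _k'+\tau _k'')$, and set, with $0^0=1$,
$$
g_1=g^{(n)}\prod u_k^{t_k},\qquad g_2=\prod u_k^{1-t_k}.
$$
Successive integrations give $\nm {g_1}{\tau '}\le g^{(n)}$ and
$\nm {g_2}{\tau ''}\le 1$. Finally, $\M f(x)\le g(x+y)$ when $|y|\le 1$. Hence
$$
\M f(x)^{r/2}\lesssim \int _{|y|\le 1}(g_1g_2)(x+y)^{r/2}\, dy
\le \big (\M g_1(x)\M g_2(x)\big )^{r/2}.\qedhere
$$
\end{proof}

\begin{lemma}\label{Lemma:Bumps}
Let $\theta$ be a profile on $X$, $v\neq 0$, $G(x)=e^{-|x|^2/4}$, and let $\Omega _n$
be the union of the unit balls with centres $v,2v,\dots ,nv$. Then, uniformly in
$n\ge 1$,
$$
\Big \Vert \sum _{j=1}^nG(\cdo -jv)\Big \Vert _\theta \lesssim n^{\theta (v)}
\lesssim \nm {1_{\Omega _n}}\theta .
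$$
If $U$ is a subspace, $v\in U$ and $v'\notin U$, then
$$
\Big \Vert \sum _{|i|,|j|\le n}G(\cdo -iv-jv')\Big \Vert _{(a|b)_U}\lesssim n^{a+b}.
$$
\end{lemma}

\begin{proof}
Choose an ordered basis which follows the chain and contains $v$, and also $v'$ in
the second case. Let $Q$ be its half-open parallelepiped and $\Lambda$ its lattice.
With $1_Q$ in place of $G$, the sums are characteristic functions of boxes, and the
upper bounds are evident. They carry over to $G$ by \eqref{Eq:Triangle}, because
$G\le \sum _{\lambda \in \Lambda}c_\lambda 1_{\lambda +Q}$ with
$\sum c_\lambda ^r<\infty$. For the lower bound, note that $\Omega _n$ contains the
sets $jv+\ep Q$ for a small fixed $\ep$.
\end{proof}

\section{Sharp conditions for operators with kernels in mixed Lebesgue spaces}
\label{sec3}

We now state and prove the main results. The sufficiency in both of them rests on
Proposition \ref{Prop:Core}, where the weights are arbitrary. The necessity is proved
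at the end of the section.

Let $X_j=\cc {d_j}$, let $E_j$ be an ordered real basis of $X_j$, and let
$\bp _j\in (0,\infty ]^{2d_j}$, $j=1,2$. Let $p,q\in (0,\infty ]$, and let $\Gamma$ be
any real subspace of $X=X_2\times X_1$. As in the introduction, $\sigma$ and $\rho$ are
the profiles of $L^{\bp _1}_{E_1}$ and $L^{\bp _2}_{E_2}$, and in
\eqref{C1}--\eqref{C3} we use $\sigma (0)=0$ and $\rho (0)=1$. Put
$$
N=\sets {w}{(0,w)\in \Gamma},\qquad
\Gamma _2=\sets {z}{(z,w)\in \Gamma \ \text{for some}\ w}.
$$
The local condition on the entries $p_{2,k}$ of $\bp _2$ is
\begin{equation}\tag{L}\label{L}
p_{2,k}\le p\quad \text{when}\ k\in J_{E_2}(\Gamma _2),\qquad
p_{2,k}\le q\quad \text{when}\ k\notin J_{E_2}(\Gamma _2).
\end{equation}

We say that a pair of weights $(\omega _1,\omega _2)$ has the \emph{continuity
property} if the following holds. For every kernel $K$ with
$K_\omega \in L^{p,q}_\Gamma$ and every $F\in A^{\bp _1}_{E_1,(\omega _1)}$, the
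integral \eqref{Eq:TK} converges absolutely for all $z$ and defines an entire function,
and \eqref{Eq:Main} holds with a constant independent of $K$ and $F$.

\begin{thm}\label{Thm:Main1}
With the notation above, the following is true:
\begin{enumerate}
\item if \eqref{C1}--\eqref{C3} hold, $\omega _1$ is any weight and $\omega _2$ is
almost log-convex, then $(\omega _1,\omega _2)$ has the continuity property;
\item if some pair of moderate weights has the continuity property, then
\eqref{C1}--\eqref{C3} hold.
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm:Main2}
Every pair of weights has the continuity property, if and only if
\eqref{C1}--\eqref{C3} and \eqref{L} hold. In that case the constant in
\eqref{Eq:Main} is independent of the weights.
\end{thm}

We need some preparations. Let
$$
\alpha =\frac 1p,\quad \beta =\frac 1q,\quad \alpha '=\frac 1{p'},\quad
\beta '=\frac 1{q'},\quad \eta =(\alpha |\beta )_\Gamma ,
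$$
and let $1/r$ be the largest of $1$, $\alpha$, $\beta$ and the values of $\rho$ and
$\sigma$. For a kernel $K$ and $F\in A^{\bp _1}_{E_1,(\omega _1)}$ we put
$$
F_\omega =|F|e^{-|\cdo |^2/2}\omega _1,\qquad
I(z)=\int _{X_1}K_\omega (z,w)F_\omega (w)\, dw.
$$
Then
\begin{equation}\label{Eq:I}
I(z)=\pi ^{d_1}e^{-|z|^2/2}\omega _2(z)\int |K(z,w)F(w)|\, d\mu (w).
\end{equation}
Let $K_0$ be obtained by applying $\M$ to $K_\omega$ in the variable $w$ only.

\begin{lemma}\label{Lemma:Cancel}
Let $\theta$ be a profile on $X_1$ with $1\le \theta \le 1/r$. Then
$$
I(z)\lesssim \nm {K_0(z,\cdo )\, \M F_\omega}\theta ,
$$
uniformly in $z$ and in the weights.
\end{lemma}

\begin{proof}
Fix $z$ and let $h=K_\omega (z,\cdo )F_\omega$. The weight $\omega _1$ cancels, so $h$
is a constant multiple of $|H|e^{-|\cdo |^2}$, where $H=\overline {K(z,\cdo )}F$ is
entire. Lemma \ref{Lemma:Submean} with $t=r$ gives $h\lesssim \M h$. Hence
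$\nm h{L^1}\lesssim \nm h\theta$ by Lemma \ref{Lemma:Embed}. Lemma \ref{Lemma:Submean}
with $t=r/2$ and the Cauchy--Schwarz inequality give
$h\lesssim K_0(z,\cdo )\M F_\omega$.
\end{proof}

We use the following coordinates on $X$. Choose complements of $\Gamma _2$ in $X_2$ and
of $N$ in $X_1$, and a linear map $L:\Gamma _2\to X_1$ with $(z',Lz')\in \Gamma$. Then
\begin{equation}\label{Eq:Coord}
(z,w)=(z'+z'',Lz'+u+m),\qquad z'\in \Gamma _2,\ u\in N,
\end{equation}
with $z''$ and $m$ in the complements. The subspace $\Gamma$ is given by $z''=0$ and
$m=0$.

\begin{prop}\label{Prop:Core}
Suppose that \eqref{C1}--\eqref{C3} hold. Then there are profiles $\widetilde \rho$ on
$X_2$ and $\widetilde \eta$ on $X$, with $\rho \le \widetilde \rho \le 1/r$ and
$\widetilde \eta \le \eta$, such that
\begin{equation}\label{Eq:Core}
\nm I{\widetilde \rho}\lesssim \nm {K_0}{\widetilde \eta}\nm {F_\omega}\sigma ,
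\end{equation}
uniformly in the weights. If in addition \eqref{L} holds, then $\widetilde \eta =\eta$,
and $\nm g\rho \lesssim \nm g{\widetilde \rho}$ for all measurable $g$.
\end{prop}

\begin{proof}
By taking $z=0$ in \eqref{C1} and \eqref{C2} we get
\begin{equation}\label{Eq:SigmaLower}
(\alpha '|\beta ')_N\le \sigma .
\end{equation}

\emph{Case 1: $\alpha \le \beta$.} Taking $w=0$ in \eqref{C1} and \eqref{C2} shows that
$\rho \le \beta$ on $X_2\setminus 0$. Let $\widetilde \eta =\eta$, and let
$$
\widetilde \rho =\max (\rho ,\alpha )\quad \text{on}\ \Gamma _2\setminus 0,\qquad
\widetilde \rho =\beta \quad \text{outside}\ \Gamma _2.
$$
Then $\widetilde \rho$ is a profile, and $\rho \le \widetilde \rho \le \beta$. On $X_1$ we
define
$$
\tau (w)=0\quad \text{if}\ w\in N,\qquad
\tau (w)=\min _{u\in N}\sigma (w+u)-\beta '\quad \text{if}\ w\notin N.
$$
By \eqref{Eq:SigmaLower} we have $\tau \ge 0$ and
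$\tau +(\alpha '|\beta ')_N\le \sigma$. Moreover, $\tau$ is a profile with the chain
formed by the spaces $N+E_1^k$. To see this, adapt $E_1$ to $N$. If $w$ lies in $N+E_1^k$
but not in $N+E_1^{k-1}$, then the indices of the vectors in $w+N$ are $k$ and the
elements of $J_{E_1}(N)$ larger than $k$. So $\tau (w)$ depends only on $k$.

By Lemma \ref{Lemma:Factor} we have $\M F_\omega \lesssim \M g_1\cdot \M g_2$, where
\begin{equation}\label{Eq:g1g2}
\nm {g_1}\tau \nm {g_2}{(\alpha '|\beta ')_N}\lesssim \nm {F_\omega}\sigma .
\end{equation}
Let $\Psi (z,w)=K_0(z,w)\M g_1(w)$. We apply Lemma \ref{Lemma:Cancel} with
$\theta =(\alpha +\alpha '|\beta +\beta ')_N$, and then H{\"o}lder's inequality and
\eqref{Eq:Triangle}. This gives
$$
I(z)\lesssim \nm {\Psi (z,\cdo )}{(\alpha |\beta )_N}\nm {g_2}{(\alpha '|\beta ')_N}.
$$
Now take the quasi-norm $\nm \cdo {\widetilde \rho}$ in $z$. By translation invariance
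in $w$, the result may be computed in the coordinates \eqref{Eq:Coord}. The integrations
of $\Psi$ then come in the order $u,m,z',z''$, with reciprocal exponents
$\alpha ,\beta ,\widetilde \rho ,\beta$. Since $\widetilde \rho \le \beta$,
\eqref{Eq:Mink} allows us to move $m$ outside $z'$. The resulting quasi-norm has the
profile $\eta +\chi$, where
$$
\chi (z,w)=
\begin{cases}
\max (\rho (z)-\alpha ,0), & (z,w)\in \Gamma ,\ z\neq 0,
\\
0, & \text{otherwise}.
\end{cases}
$$
The profiles $\eta$ and $\chi$ have the common chain formed by the spaces
$\Gamma \cap (E_2^k\times X_1)$ and $X$. Hence H{\"o}lder's inequality gives
\begin{equation}\label{Eq:AfterHolder}
\nm I{\widetilde \rho}\lesssim \nm {K_0}\eta \nm {1\otimes \M g_1}\chi
\nm {g_2}{(\alpha '|\beta ')_N}.
\end{equation}

We claim that $\chi (z,w)\le \tau (w)$. Since $\tau \ge 0$, it suffices to show that
$\rho (z)-\alpha \le \tau (w)$ when $(z,w)\in \Gamma$ and $z\neq 0$. If $w\in N$, then
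$(z,0)\in \Gamma$, and \eqref{C1} gives $\rho (z)\le \alpha$. If $w\notin N$, then
$(z,0)\notin \Gamma$, while $(z,w+u)\in \Gamma$ for all $u\in N$. Hence \eqref{C1} and
\eqref{C3} give
$$
\rho (z)-\alpha \le \sigma (w+u)-\max (0,1-\beta ),\qquad u\in N,
$$
and the claim follows.

The function $(z,w)\mapsto \tau (w)$ is a profile on $X$ which vanishes on
$X_2\times 0$. With respect to it, the quasi-norm of $1\otimes g_1$ is $\nm {g_1}\tau$.
Since $1\otimes \M g_1\lesssim \M _2(1\otimes g_1)$, Lemma \ref{Lemma:Embed} on $X$ gives
$\nm {1\otimes \M g_1}\chi \lesssim \nm {g_1}\tau$. Now \eqref{Eq:Core} follows from
\eqref{Eq:g1g2} and \eqref{Eq:AfterHolder}.

Suppose that \eqref{L} holds, and adapt $E_2$ to $\Gamma _2$. Then
$\widetilde \rho =\rho$ on $\Gamma _2\setminus 0$. The coordinates with
$k\notin J_{E_2}(\Gamma _2)$ have $1/p_{2,k}=\beta$, which is the largest possible value.
Moving them outermost by \eqref{Eq:Mink} gives
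$\nm g\rho \lesssim \nm g{\widetilde \rho}$.

\medskip

\emph{Case 2: $\alpha >\beta$.} Let $Z$ be the largest of the spaces $E_2^k$, $k\ge 0$,
for which $Z\times 0\subseteq \Gamma$. Let $\gamma$ be the maximum of $\rho$ on
$Z\setminus 0$, with $\gamma =0$ if $Z=0$. Then $\gamma \le \alpha$ by \eqref{C1}. If
$z\notin Z$ has index $k$, then the vectors of index $k$ span $E_2^k$, so one of them,
$z_1$, satisfies $(z_1,0)\notin \Gamma$. By \eqref{C2},
\begin{equation}\label{Eq:RhoOutside}
\rho (z)=\rho (z_1)\le \beta ,\qquad z\notin Z.
\end{equation}
Thus $\widetilde \rho =(\gamma |\beta )_Z\ge \rho$. Let $\widetilde \eta$ be equal to
$\alpha$ on $0\times N$, to $\gamma$ on the rest of $Z\times N$, and to $\beta$ elsewhere.
Since $Z\times N\subseteq \Gamma$ and $\gamma ,\beta \le \alpha$, we have
$\widetilde \eta \le \eta$.

Put $\delta =\max (1,\gamma ,\beta )$. If $w\notin N$, then $(z,w)\notin \Gamma$ for every
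$z\in Z$, including $z=0$. So \eqref{C2} and $\sigma \ge 0$ give
$\sigma (w)\ge \delta -\beta$. Together with \eqref{Eq:SigmaLower} this shows that
$(\alpha '|\delta -\beta )_N\le \sigma$. For $m$ in a complement of $N$, let
$$
\kappa (z,m)=\nm {K_0(z,\cdo +m)}{L^p(N)},\qquad
\psi (m)=\nm {\M F_\omega (\cdo +m)}{L^{p'}(N)}.
$$
Then $\nm \psi {L^{1/(\delta -\beta )}}\lesssim \nm {F_\omega}\sigma$ by Lemma
\ref{Lemma:Embed}. Lemma \ref{Lemma:Cancel} with $\theta =(\alpha +\alpha '|\delta )_N$ and
H{\"o}lder's inequality on $N$ give
$I(z)\lesssim \nm {\kappa (z,\cdo )\psi}{L^{1/\delta}}$. Since $\delta \ge \gamma$,
\eqref{Eq:Mink} and H{\"o}lder's inequality in $m$ now give
$$
\nm {I(\cdo +z)}{L^{1/\gamma}(Z)}\lesssim
\big \Vert \nm {\kappa (\cdo +z,m)}{L^{1/\gamma}(Z)}\big \Vert _{L^q_m}
\nm {F_\omega}\sigma .
$$
We obtain \eqref{Eq:Core} by taking the $L^q$ quasi-norm over $z$ in a complement of $Z$.

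Suppose that \eqref{L} holds. Then $\rho \ge \alpha >\beta$ on $\Gamma _2\setminus 0$, so
$\Gamma _2\subseteq Z$ by \eqref{Eq:RhoOutside}. Hence $\Gamma _2=Z$ and
$\Gamma =Z\times N$. By \eqref{L}, $\gamma \le \alpha$ and \eqref{Eq:RhoOutside}, we have
$\rho =(\alpha |\beta )_Z$. Thus $\widetilde \rho =\rho$ and $\widetilde \eta =\eta$.
\end{proof}

\begin{lemma}\label{Lemma:Conv}
If $I\in L^r_{loc}(X_2)$, then \eqref{Eq:TK} converges absolutely for every $z$, and
$T_KF$ is entire.
\end{lemma}

\begin{proof}
For a measurable set $\Omega \subseteq X_1$, let
$I_\Omega (z)=\int _\Omega |K(z,w)F(w)|\, d\mu (w)$. By \eqref{Eq:I},
$I_{X_1}\in L^r_{loc}$. Let $\Omega$ be bounded and fix $z_0$. There is a measurable
$\vartheta$ with $|\vartheta |=1$ such that the entire function
$H(z)=\int _\Omega K(z,w)F(w)\vartheta (w)\, d\mu (w)$ satisfies $H(z_0)=I_\Omega (z_0)$.
Since $|H|\le I_\Omega$ and $|H|^r$ is subharmonic,
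$$
I_\Omega (z_0)^r\lesssim \int _{|v|\le 1}I_\Omega (z_0+v)^r\, dv.
$$
By monotone convergence this holds for every $\Omega$. The choice $\Omega =X_1$ gives the
absolute convergence. The choice $\Omega =\{ |w|>R\}$ and dominated convergence show that
the integrals over $|w|\le R$, which are entire, tend to $T_KF$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main1} (1)]
The weight $e^{-|\cdo |^2/2}\omega _2$ is almost log-convex. Lemma \ref{Lemma:Submean} in
the variable $z$ therefore gives $K_0\lesssim \M _2K_\omega$, where the last mean is taken
in $X$. By Lemma \ref{Lemma:Embed} and Proposition \ref{Prop:Core},
$$
\nm I{\widetilde \rho}\lesssim \nm {K_\omega}\eta \nm {F_\omega}\sigma .
$$
Since $\widetilde \rho \le 1/r$, we have $I\in L^r_{loc}$, and Lemma \ref{Lemma:Conv}
applies. The function $g=|T_KF|e^{-|\cdo |^2/2}\omega _2$ satisfies $g\lesssim I$ by
\eqref{Eq:I}, and $g\lesssim \M g$ by Lemma \ref{Lemma:Submean}. Hence Lemma
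\ref{Lemma:Embed} gives
$\nm g\rho \lesssim \nm g{\widetilde \rho}\lesssim \nm I{\widetilde \rho}$, and
\eqref{Eq:Main} follows.
\end{proof}

For the converse we test on lattice points in subspaces, as is customary for discrete
Brascamp--Lieb inequalities (cf. \cite{BCCT}). Lines and planes are enough.

\begin{proof}[Proof of Theorem \ref{Thm:Main1} (2)]
Let $\varphi _\zeta (z)=e^{(z,\zeta )-|\zeta |^2/2}$. Then
$|\varphi _\zeta (z)|e^{-|z|^2/2}=e^{-|z-\zeta |^2/2}$, and since $\omega _j$ is moderate,
\begin{equation}\label{Eq:Gauss}
e^{-|z-\zeta |^2}\lesssim |\varphi _\zeta (z)|e^{-|z|^2/2}
\Big (\frac {\omega _j(z)}{\omega _j(\zeta )}\Big )^{\pm 1}\lesssim e^{-|z-\zeta |^2/4}.
\end{equation}
Fix $(z_0,w_0)\neq 0$ and a large $R$. We consider the sets
$$
S=\sets {jR(z_0,w_0)}{1\le j\le n},
$$
and, when $(z_0,w_0)\in \Gamma$ and $(z_0,0)\notin \Gamma$, also the sets
$$
S=\sets {(iRz_0,jRw_0)}{1\le i,j\le n}.
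$$
In the second case $z_0\neq 0$ and $(0,w_0)\notin \Gamma$. Let $S_j$ be the projection of
$S$ to $X_j$, and put
$$
F=\sum _{\xi \in S_1}\frac {\varphi _\xi}{\omega _1(\xi )},\qquad
K(z,w)=\sum _{(\zeta ,\xi )\in S}\frac {\omega _1(\xi )}{\omega _2(\zeta )}
\varphi _\zeta (z)\overline {\varphi _\xi (w)}.
$$
By \eqref{Eq:Gauss} and Lemma \ref{Lemma:Bumps},
$\nm {F_\omega}\sigma \lesssim n^{\sigma (w_0)}$. This includes $w_0=0$, where $S_1$ is one
point. In the same way $\nm {K_\omega}\eta \lesssim n^{\eta (z_0,w_0)}$ in the first case.
In the second case $\nm {K_\omega}\eta \lesssim n^{\alpha +\beta}$, because
$$
(iRz_0,jRw_0)=iR(z_0,w_0)+(j-i)R(0,w_0).
$$

The reproducing formula (see \cite{B1}) gives
$$
T_KF=\sum _{(\zeta ,\xi )\in S}c(\xi )\frac {\varphi _\zeta}{\omega _2(\zeta )},\qquad
c(\xi )=F(\xi )e^{-|\xi |^2/2}\omega _1(\xi ).
$$
By \eqref{Eq:Gauss}, $|c(\xi )-1|\le \frac 12$ for $\xi \in S_1$ if $R$ is large,
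independently of $n$. Each $\zeta \in S_2$ occurs in the same number $\nu$ of pairs in $S$.
So the coefficient of $\varphi _\zeta /\omega _2(\zeta )$ has modulus between $\nu /2$ and
$3\nu /2$. For large $R$, \eqref{Eq:Gauss} shows that this term dominates the sum of the
others on the unit ball around $\zeta$. Hence
$|T_KF|e^{-|\cdo |^2/2}\omega _2\gtrsim \nu$ on these balls.

In the first case $\nu =1$ if $z_0\neq 0$, and $\nu =n$ if $z_0=0$. By Lemma
\ref{Lemma:Bumps} and the convention $\rho (0)=1$, the left-hand side of \eqref{Eq:Main} is
$\gtrsim n^{\rho (z_0)}$. In the second case $\nu =n$, and it is
$\gtrsim n^{1+\rho (z_0)}$. Letting $n\to \infty$, we get \eqref{C1} and \eqref{C2} from
the first case, and \eqref{C3} from the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2}]
Suppose that \eqref{C1}--\eqref{C3} and \eqref{L} hold. By \eqref{Eq:Triangle} we have
$\nm {K_0}\eta \lesssim \nm {K_\omega}\eta$. So Proposition \ref{Prop:Core} gives
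$\nm I\rho \lesssim \nm {K_\omega}\eta \nm {F_\omega}\sigma$, uniformly in the weights. The
continuity property follows from Lemma \ref{Lemma:Conv} and \eqref{Eq:I}.

Conversely, \eqref{C1}--\eqref{C3} are necessary by Theorem \ref{Thm:Main1} (2). Suppose
that \eqref{L} fails at the index $k$. Then $1/p_{2,k}<\delta$, where $\delta =\alpha$ if
$k\in J_{E_2}(\Gamma _2)$ and $\delta =\beta$ otherwise. Adapt $E_2=\{ e_j\}$ to
$\Gamma _2$, and let $P_\ep$ be the set of $\sum t_je_j$ with $0\le t_j\le 1$ and
$t_k\le \ep$, where $0<\ep \le 1$. Then
\begin{equation}\label{Eq:Slab}
\nm {1_{P_\ep}}\rho \asymp \ep ^{1/p_{2,k}},\qquad
\nm {1_{P_\ep}\otimes e^{-|\cdo |^2/2}}\eta \lesssim \ep ^\delta .
\end{equation}
The second estimate is seen in the coordinates \eqref{Eq:Coord}, with $z''$ in the span of
the $e_j\notin \Gamma _2$. In fact, $z'$ is bounded on $P_\ep$, so that
$e^{-|w|^2/2}\lesssim e^{-|u+m|^2/4}$ there.

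Let $\ep _n=2^{-n^2}$, $\omega _1=1$ and
$$
\omega _2(z)=1+e^{|z|^2/2}\sum _{n\ge 1}2^{-n}\ep _n^{-\delta}1_{P_{\ep _n}}(z-ne_1).
$$
The sum is locally finite, so $\omega _2$ is a weight. Take $K=1$ and $F=1$. Then
$F\in A^{\bp _1}_{E_1,(\omega _1)}$, and \eqref{Eq:Triangle} and \eqref{Eq:Slab} give
$\nm {K_\omega}\eta ^r\lesssim 1+\sum 2^{-nr}<\infty$. But $T_KF=1$, and
$$
\nm 1{A^{\bp _2}_{E_2,(\omega _2)}}\gtrsim
\sup _n2^{-n}\ep _n^{1/p_{2,k}-\delta}=\infty .\qedhere
$$
\end{proof}

\section{Analytic and real pseudo-differential operators}\label{sec4}

In this last section we first write out the conditions for graphs and compare with
\cite{TT}. Thereafter we transfer Theorem \ref{Thm:Main1} to modulation spaces.

\begin{prop}\label{Prop:Graph}
Let $\Gamma =\sets {(z,Bz)}{z\in \cc d}$, where $B$ is real linear and invertible. Then
\eqref{C1}--\eqref{C3} are equivalent to
\begin{equation}\label{Eq:Graph}
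q\le \bp _2,\qquad \bp _1\le q',\qquad
\sigma (Bz)-\rho (z)\ge \frac 1{q'}-\frac 1p\quad \text{for all}\ z\neq 0,
\end{equation}
and \eqref{L} is equivalent to $\bp _2\le p$.
\end{prop}

\begin{proof}
The cases $w=0$ and $z=0$ of \eqref{C2} are the first two inequalities, and the first one
implies the other cases. Conditions \eqref{C1} and \eqref{C3} together are the third
inequality. Finally, $\Gamma _2=\cc d$.
\end{proof}

For a Wick operator with symbol $a$, the function $K_\omega (z,z+w)$ equals
$$
a_\omega (z,w)=e^{-|w|^2/2}|a(z,z+w)|\frac {\omega _2(z)}{\omega _1(z+w)}.
$$
Below, $L^{p,q}$ has the inner integration in $z$.

\begin{cor}\label{Cor:Wick}
Let all exponents lie in $(0,\infty ]$, and consider the estimate
$$
\nm {\op _{\mathfrak V}(a)F}{A^{\bp _2}_{E,(\omega _2)}}\lesssim
\nm {a_\omega}{L^{p,q}}\nm F{A^{\bp _1}_{E,(\omega _1)}}.
$$
\begin{enumerate}
\item It holds for all weights, if and only if
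$$
q\le \bp _2\le p\quad \text{and}\quad
\frac 1{\bp _1}-\frac 1{\bp _2}\ge \frac 1{q'}-\frac 1p.
$$
\item It holds for all weights $\omega _1$ and all almost log-convex $\omega _2$, if and
only if
$$
q\le \bp _2,\quad \bp _1\le q'\quad \text{and}\quad
\frac 1{\bp _1}-\frac 1{\bp _2}\ge \frac 1{q'}-\frac 1p.
$$
\end{enumerate}
\end{cor}

\begin{proof}
Use Theorems \ref{Thm:Main1} and \ref{Thm:Main2}, and Proposition \ref{Prop:Graph} with
$B$ the identity. In (1), $\bp _1\le q'$ follows from the other inequalities.
\end{proof}

\begin{rem}\label{Rem:Counter}
In \cite{TT} the kernel is composed with an invertible block matrix $C=(C_{jk})$ before
the $L^{p,q}$ norm is taken. When $C_{11}$ and $C_{21}$ are invertible, this amounts to
Proposition \ref{Prop:Graph} with $B=C_{21}C_{11}^{-1}$. The theorem is stated there under
\eqref{Eq:TT} for every such $B$. Its proof, however, uses that the mixed norm is invariant
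under $B$. This is true for the identity, which is the case applied in \cite{TT} to real
pseudo-differential operators, but the assertion fails in general.

In fact, let $d=1$, $E=\{ 1,i\}$, $\omega _j=1$, $Bz=iz$ and $K(z,w)=e^{(iz,w)}$. Then
$K_\omega =e^{-|w-iz|^2/2}\in L^{\infty ,1}_\Gamma$, and \eqref{Eq:TT} holds with
$\bp _1=\bp _2=(1,2)$. Here $T_KF(z)=F(iz)$. For large $R$, $T_K$ maps
$\sum _{j=1}^n\varphi _{ijR}$, of norm $\lesssim n^{1/2}$, to
$\sum _{j=1}^n\varphi _{jR}$, of norm $\gtrsim n$. The exact condition on $B$ is the last
one in \eqref{Eq:Graph}.
\end{rem}

\begin{rem}
Let $\Gamma =\Gamma _2\times N$ and $p,q\ge 1$. Then \eqref{C3} is void, and \eqref{C1},
\eqref{C2} and \eqref{L} hold for $\sigma =(\alpha '|\beta ')_N$ and
$\rho =(\alpha |\beta )_{\Gamma _2}$. With $\Gamma _2=i\rr d$ and $N=\rr d$, Theorem
\ref{Thm:Main2} thus contains the second kernel estimate of \cite{TT}, up to the labelling
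of the exponents.
\end{rem}

\medskip

We turn to real operators. Let
$$
V_\phi f(x,\xi )=(2\pi )^{-d/2}\int f(y)\overline {\phi (y-x)}e^{-i\langle y,\xi \rangle}\, dy
$$
be the short-time Fourier transform, and let $\phi$ be the standard Gaussian. For
polynomially moderate $\omega$, the modulation space $M^\bp _{E,(\omega )}(\rr d)$ consists
of the $f\in \mathscr S'(\rr d)$ with $V_\phi f\cdot \omega \in L^\bp _E$. We write
$M^{p,q}_{(\omega )}$ when the norm is $L^p$ in $x$ followed by $L^q$ in $\xi$. In that case
any non-zero Schwartz window gives an equivalent quasi-norm, for all $p,q\in (0,\infty ]$
(see \cite{GaSa}).

We identify $(x,\xi )$ with $z=(x-i\xi )/\sqrt 2$. The Bargmann transform $\mathfrak V_d$
then satisfies
\begin{equation}\label{Eq:Barg}
|V_\phi f(x,\xi )|=(2\pi )^{-d/2}e^{-|z|^2/2}|\mathfrak V_df(z)|.
\end{equation}
It maps $\mathscr S'(\rr d)$ bijectively onto the entire $F$ for which
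$Fe^{-|\cdo |^2/2}$ is polynomially bounded (see \cite{B2}). By Lemma \ref{Lemma:Submean},
and Lemma \ref{Lemma:Embed} with $\tau =0$, all elements of $A^\bp _{E,(\omega )}$ have this
growth. So $\mathfrak V_d$ is an isomorphism from $M^\bp _{E,(\omega )}$ onto
$A^\bp _{E,(\omega )}$.

Let $\A$ be a real symplectic $4d\times 4d$ matrix, and let $\widehat \A$ be a corresponding
metaplectic operator. It is an isomorphism of $\mathscr S(\rr {2d})$ and of
$\mathscr S'(\rr {2d})$. Up to unimodular factors it intertwines the time-frequency shifts
by $Y$ and by $\A Y$ (see \cite{Fol}), so that
\begin{equation}\label{Eq:Cov}
|V_{\widehat \A \Phi}(\widehat \A k)(\A Y)|=|V_\Phi k(Y)|.
\end{equation}
Following \cite{CR}, $\op _\A (a)$ is the operator with Schwartz kernel
$\widehat \A ^{-1}a$. Put
$$
\A _0(x,\xi ,y,\zeta )=\A (x,y,\xi ,-\zeta ),\qquad
\Gamma _\A =\A _0^{-1}(\rr {2d}\times 0).
$$

\begin{thm}\label{Thm:Meta}
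Let $\A$ be any symplectic matrix as above, let $E_1$ and $E_2$ be ordered bases of
$\rr {2d}$, and let all exponents lie in $(0,\infty ]$. Let $\omega _1$ and $\omega _2$ be
polynomially moderate, and define $\omega _0$ by
$\omega _0\circ \A _0=\omega _2\otimes \omega _1^{-1}$. Then
$$
\nm {\op _\A (a)f}{M^{\bp _2}_{E_2,(\omega _2)}}\lesssim
\nm a{M^{p,q}_{(\omega _0)}}\nm f{M^{\bp _1}_{E_1,(\omega _1)}},\qquad
a\in M^{p,q}_{(\omega _0)},\ f\in \mathscr S,
$$
if and only if \eqref{C1}--\eqref{C3} hold with $\Gamma =\Gamma _\A$. In that case
$\op _\A (a)$ extends to all of $M^{\bp _1}_{E_1,(\omega _1)}$ with the same bound.
\end{thm}

\begin{proof}
Let $k=\widehat \A ^{-1}a$ and $K(z,w)=(\mathfrak V_{2d}k)(z,\overline w)$. Then
$\mathfrak V_d\op _\A (a)f=T_K\mathfrak V_df$ for $f\in \mathscr S$, as is seen by Hermite
expansions (cf. \cite{TT}). Let $z$ and $w$ correspond to $(x,\xi )$ and $(y,\zeta )$. Then
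$\overline w$ corresponds to $(y,-\zeta )$. With $\Phi =\phi \otimes \phi$, \eqref{Eq:Barg}
and \eqref{Eq:Cov} give
$$
K_\omega (z,w)\asymp
\big (|V_{\widehat \A \Phi}a|\, \omega _0\big )(\A _0(x,\xi ,y,\zeta )).
$$
Hence $\nm {K_\omega}{L^{p,q}_\Gamma}\asymp \nm a{M^{p,q}_{(\omega _0)}}$ for
$\Gamma =\Gamma _\A$. The sufficiency and the extension follow from Theorem
\ref{Thm:Main1} (1). The necessity follows from the proof of Theorem \ref{Thm:Main1} (2),
since the functions and kernels used there are transforms of Schwartz functions.
\end{proof}

As an example we take products of a Weyl operator $\op ^w(a)$ and a metaplectic operator
$\widehat S$ on $\rr d$. Let $S_{21}$ be the lower left $d\times d$ block of the symplectic
matrix $S$.

\begin{cor}\label{Cor:GenMeta}
Let all exponents lie in $(0,\infty ]$, and put $\delta =\frac 1{q'}-\frac 1p$. Then
$$
\nm {\op ^w(a)\widehat Sf}{M^{p_2,q_2}}\lesssim \nm a{M^{p,q}}\nm f{M^{p_1,q_1}},\qquad
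a\in M^{p,q},\ f\in \mathscr S,
$$
if and only if the following conditions hold:
\begin{enumerate}
\item $q\le \min (p_2,q_2)$, $\max (p_1,q_1)\le q'$ and
$\frac 1{q_1}-\frac 1{q_2}\ge \delta$;
\item if $\det S_{21}=0$, then $\frac 1{p_1}-\frac 1{p_2}\ge \delta$;
\item if $S_{21}\neq 0$, then $\frac 1{p_1}-\frac 1{q_2}\ge \delta$ and
$\frac 1{q_1}-\frac 1{p_2}\ge \delta$.
\end{enumerate}
\end{cor}

\begin{proof}
The kernel of $T=\op ^w(a)\widehat S$ is obtained from $a$ by a partial Fourier transform, a
linear change of variables and a metaplectic operator in the second variable. So, up to a
constant, $T=\op _\A (a)$ for some $\A$. Let $\pi (Y)$ denote the time-frequency shifts. By
its definition, $\Gamma _\A$ consists of the pairs $(Y_2,Y_1)$ for which
$T\mapsto \pi (Y_2)T\pi (Y_1)^{-1}$ acts on $a$ as a translation, up to a unimodular factor.
Translations of Weyl symbols correspond to conjugations by $\pi (Y)$. Hence
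$\Gamma _\A =\sets {(SY,Y)}{Y\in \rr {2d}}$.

We apply Theorem \ref{Thm:Meta} and Proposition \ref{Prop:Graph}, and put
$U=\rr d\times 0$. There is always a $Y$ with $Y,SY\notin U$. There is a $Y\neq 0$ with
$Y,SY\in U$ exactly when $\det S_{21}=0$. Each of the two mixed situations occurs exactly
when $SU\neq U$, that is, when $S_{21}\neq 0$.
\end{proof}

For $S_{21}=0$ and Banach exponents this is the known range for Weyl operators
\cite{CN,GCFZ}. For $p=\infty$, $q\le \min (1,p_1,q_1)$ and $(p_1,q_1)=(p_2,q_2)$, the
conditions reduce to $p_1=q_1$ or $S_{21}=0$. This is the alternative found in \cite{FS} for
$\widehat S$ itself.

\end{document}
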